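\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Orbit Closures from Reflection Groups]{Orbit Closures from Non-Crystallographic and Exceptional Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-arithmetic orbit closures of rank two found by Eskin, McMullen, Mukamel and Wright and by Lam consist of branched covers whose monodromy is a real reflection group, and their linearity is explained by a dimension count. We solve this count in rank at least two for all non-crystallographic reflection groups, allowing any base curve, any branching and any number of zeros. The only solutions are the five known ones. We also show that, for covers given by a pencil of differentials, Lam's two examples are the only solutions for the exceptional groups of rank at least three. In particular, $E_6$, $E_7$, $E_8$ and $H_4$ contribute none.
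\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The closure of a $\GL_2^+(\R)$ orbit of translation surfaces is an algebraic variety that is cut out by real linear equations in period coordinates \cite{EMM,Fil}. It is called \emph{non-arithmetic} if these equations cannot be chosen rational \cite{Wri}. Non-arithmetic orbit closures of rank at least two are very scarce. Eskin, McMullen, Mukamel and Wright \cite{EMMW} obtained four from covers of $\PP^1$ with dihedral monodromy, extending the construction of the gothic locus \cite{MMW}. Recently, Lam \cite{Lam} obtained a fifth from the reflection group $H_3$, together with an arithmetic example from $F_4$. Further rank two examples are due to Apisa and Jia \cite{AJ}.

In \cite[\S 1.9]{Lam}, Lam extracts from his examples and those of \cite{EMMW} an ansatz that makes sense for every reflection group, and suggests that it may produce more orbit closures. The purpose of this paper is to determine how far the dimension count behind these examples can go.

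The count is as follows. Let $W$ be a finite reflection group acting on $V$ and let $v\in V$. One considers $W$-covers of a curve together with an equivariant $V$-valued holomorphic form $\Omega$, and imposes vanishing conditions on $\Omega$ that account for all the zeros of $\omega=\langle\Omega,v\rangle$. The periods of $\omega$ lie in a subspace defined over the trace field of $W$. We call the combinatorial input \emph{balanced} if the dimension of this subspace equals the number of parameters minus the number of conditions (Definition~\ref{balanced}). This method goes back to \cite{MMW,EMMW}, and Apisa \cite{Api} developed a construction of this kind for arbitrary finite groups.

\begin{theorem}\label{nonarith}
Consider a balanced datum for an irreducible non-crystallographic reflection group $W$.
\begin{enumerate}
\item If its dimension is greater than two, then the trace field of $W$ is $\Q(\sqrt2)$ or $\Q(\sqrt5)$.
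\item If its rank is at least two, then it has rank two and dimension four, it is of pencil type, and it appears in Table~\ref{five}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
$W$ & $|Wv|$ & reflections & exponents & stratum\\\hline
$I_2(5)$ & $5$ & $6$ & $\frac75,\frac85$ & $\HH(6)$\\
$I_2(8)$ & $8$ & $4+2$ & $\frac32,\frac32$ & $\HH(2^4)$\\
$I_2(8)$ & $8$ & $5+1$ & $\frac{11}8,\frac{13}8$ & $\HH(10)$\\
$I_2(10)$ & $10$ & $5+1$ & $\frac32,\frac32$ & $\HH(2^5)$\\
$H_3$ & $12$ & $7$ & $\frac{13}{10},\frac32,\frac{17}{10}$ & $\HH(12,2)$
\end{tabular}
\medskip
\caption{The number of branch points with reflection monodromy, and the exponents at the one remaining point. If there are two classes of reflections, the class whose mirrors meet $Wv$ is listed first.}
\label{five}
\end{table}

The first four rows are realised in \cite{EMMW} and the last in \cite{Lam}. Here \emph{pencil type} describes the shape shared by all the examples of Lam's ansatz: the base is $\PP^1$, every branch point but one has reflection monodromy, the zeros lie over the remaining point, and the map to $\PP^1$ is given by a pencil of differentials. In Theorem~\ref{nonarith}, this shape is part of the conclusion. If we assume it, we can treat the exceptional Weyl groups as well.

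\begin{theorem}\label{exceptional}
For the groups $H_3$, $H_4$, $F_4$, $E_6$, $E_7$ and $E_8$, the only balanced data of pencil type are the two found by Lam. These are the last row of Table~\ref{five}, and the datum for $F_4$ in which $v$ is a root, there are four reflections from each class, and all exponents at the remaining point equal $\frac32$.
\end{theorem}

These results fall short of a classification of non-arithmetic orbit closures, even among loci of covers with reflection monodromy. They classify the solutions of the dimension count. They do not exclude loci that are linear because the vanishing conditions are dependent or because the periods satisfy additional relations, and they do not count the components of the loci in Table~\ref{five}.

The proofs compare two averages attached to each marked point of the base. The average of the exponents of $\Omega$ measures the number of conditions imposed. The average over $Wv$ of the leading exponents measures the number of zeros gained. In Section~\ref{defects}, we bound their difference from below and compute its sum over all points. Section~\ref{noncryst} then proves Theorem~\ref{nonarith}, and Section~\ref{pencils} proves Theorem~\ref{exceptional}.

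\section{Reflection Data}\label{data}

Let $W$ be an irreducible finite reflection group on a Euclidean space $V$ of dimension $n\geq2$. Fix $v\neq0$ in $V$ and write $O=Wv$ for its orbit. Let $Z\to C$ be a connected Galois cover with group $W$ of a compact Riemann surface of genus $h$, unramified outside $b$ \emph{marked points}. If $\Omega$ is an equivariant holomorphic $1$-form on $Z$ with values in $V_\CC$, then $\omega=\langle\Omega,v\rangle$ descends to
\[X=Z/\Stab(v).\]
The sheets of $X\to C$ are indexed by $O$, and $\omega$ equals $\langle\Omega,u\rangle$ on the sheet $u$.

\subsection*{Local Data}
Consider a marked point with local monodromy $w\in W$ and a coordinate $z$ centred there. A \emph{local datum} is a positive definite Hermitian operator $A$ on $V_\CC$ with $\exp(2\pi iA)=w$. It stands for the condition
\begin{equation}\label{condition}
\Omega=z^A\varphi(z)\,\frac{dz}{z}\qquad\text{with $\varphi$ holomorphic.}
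\end{equation}
The eigenvalues $a_1\leq\dots\leq a_n$ of $A$ are its \emph{exponents}. Let $c$ be the codimension of the fixed space $V^w$. There is a unique \emph{minimal} datum $A_0$ with exponents in $(0,1]$, and for it \eqref{condition} says only that $\Omega$ is holomorphic on $Z$. As $w$ is real, $\tr A_0=n-c/2$. In general, \eqref{condition} amounts to
\[k=\tr A-\tr A_0\]
linear conditions.

For $u\in O$, let $a(u)$ be the least exponent whose eigenspace is not orthogonal to $u$, and let $\ell(u)$ be the length of the $w$-cycle of $u$. This cycle is a point of $X$, at which \eqref{condition} forces $\omega$ to vanish to order at least $\ell(u)a(u)-1$. Accordingly, we call $u$ a \emph{zero} if $\ell(u)a(u)>1$. We set
\[\theta=\frac1{|O|}\sum_{u\in O}a(u),\]
and we let $\rho$ be the dimension of the span of the orthogonal projections of the zeros to $V^w$.

A point is only marked if it is a branch point or lies under a zero. Thus $\rho\geq1$ whenever $c=0$. A point at which $w$ is a reflection and $A=A_0$ is called a \emph{plain reflection}. It carries no zero.

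\subsection*{The Dimension Count}
A \emph{datum} consists of $W$, the orbit $O$, the topological type of $Z\to C$, and a local datum at each marked point. Unlabelled sums will always run over the marked points.

By the Chevalley--Weil formula, the space of forms $\Omega$ on a given cover has dimension
\begin{equation}\label{CW}
r=n(h-1)+\tfrac12\sum c.
\end{equation}
We call $r$ the \emph{rank} of the datum and assume that $r\geq1$. The locus of pairs consisting of a cover and a form satisfying \eqref{condition} has expected dimension $3h-3+b+r-\sum k$.

The periods of $\Omega$ relative to the preimages of the marked points lie in the complexification of an extension of $H^1(Z,V)^W$ by $\bigoplus V^w$. Of each summand $V^w$, the periods of $\omega$ between its zeros see only $\rho$ dimensions. They therefore lie in a subspace of dimension at most $2r+\sum\rho$. We call this number the \emph{dimension} of the datum.

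Finally, by the Riemann--Hurwitz formula, the forced zeros exhaust the divisor of $\omega$ precisely when the first equation below holds.

\begin{dfn}\label{balanced}
A datum is \emph{balanced} if
\begin{equation}\label{balance}
\sum(1-\theta)=2-2h\qquad\text{and}\qquad 3h-3+b+r-\sum k=2r+\sum\rho.
\end{equation}
It is of \emph{pencil type} if $h=0$, all marked points but one are plain reflections, and $a_1>1$ at the remaining point.
\end{dfn}

If the locus of a balanced datum contains a non-zero form and maps to the stratum with finite fibres, then its image is open in a real linear subspace of period coordinates, so its closure is $\GL_2^+(\R)$ invariant (cf.\ \cite{MMW,EMMW}). This motivates the definition but is not used below. In the pencil case, let $x$ be a coordinate on $\PP^1$ with its pole at the last point. The condition $a_1>1$ ensures that $x\Omega$ is also holomorphic, so $X\to\PP^1$ is given by the pencil spanned by $\omega$ and $x\omega$.

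\section{Defects}\label{defects}

From now on, $W$ is one of $H_3$, $H_4$, $F_4$, $E_6$, $E_7$, $E_8$, or $I_2(m)$ with $m=5$ or $m\geq7$. The \emph{defect} of a local datum is
\[\delta=\tr A-n\theta.\]
For a subspace $U\subset V_\CC$, let $q(U)$ be the proportion of $O$ that lies in $U$, and put $d(U)=\dim U-nq(U)$. Let $U_s$ be the sum of the eigenspaces of $A$ with eigenvalue greater than $s$. Since $a(u)>s$ if and only if $u\in U_s$, we have
\begin{equation}\label{integral}
\delta=\int_{a_1}^{a_n}d(U_s)\,ds.
\end{equation}

The following estimate is the usual moment argument for spherical designs, cf.\ \cite{DGS}.

\begin{lemma}\label{design}
If $U\subset V_\CC$ has dimension $j$ with $0<j<n$, then
\[q(U)\leq\frac{2j}{n(n-j+2)}\qquad\text{and}\qquad d(U)\geq\frac{j(n-j)}{n-j+2}\geq\frac j3.\]
Hence $\delta\geq\frac13(\tr A-na_1)$, and $\delta=0$ if and only if $A$ is scalar.
\end{lemma}

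\begin{proof}
Normalise $|v|=1$. None of our groups has a basic invariant of degree $4$, so the invariants of degrees $2$ and $4$ are multiples of powers of the norm. A form of degree $2$ or $4$ therefore has the same average over $O$ as over the unit sphere.

The bound on $q(U)$ increases with $j$, so we may replace $U$ by the span of its real points. Let $l=n-j$ and let $P(u)$ be the squared distance from $u$ to $U$. The averages of $P$ and $P^2$ are $l/n$ and $l(l+2)/(n(n+2))$. By the Cauchy--Schwarz inequality,
\[1-q(U)\geq\frac{l(n+2)}{n(l+2)},\]
which gives both bounds. The last assertions follow from \eqref{integral}, because the integral of $\dim U_s$ from $a_1$ to $a_n$ is $\tr A-na_1$.
\end{proof}

If $w$ is a reflection, we write $q_0=q(V^w)$. By double counting, $q_0$ is also the proportion of the conjugates of $w$ that fix $v$. A plain reflection has
\begin{equation}\label{plain}
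\delta=\tfrac12(n-1-nq_0).
\end{equation}

To each marked point we now attach the two numbers
\[e=c-1+\delta+\rho\qquad\text{and}\qquad t=c-1+k+\rho.\]
Note that $t$ is a non-negative integer, which vanishes exactly at the plain reflections.

\begin{prop}\label{sums}
A balanced datum has $h=0$ and satisfies
\[\sum c=2r+2n,\qquad\sum e=3n-3,\qquad\sum t=r+2n-3.\]
\end{prop}

\begin{proof}
We have $\delta=k-c/2+n(1-\theta)$. Summing, and using \eqref{CW} and the first equation of \eqref{balance}, gives
\[\sum\delta=\sum k-r+n(1-h).\]
The second equation of \eqref{balance} and \eqref{CW} give $\sum t=r+(2n-3)(1-h)$. Hence $\sum e=(3n-3)(1-h)$.

Every marked point has $e>0$. This is clear for $c\geq2$. For $c=1$, the operator $A$ is not scalar, so $\delta>0$. For $c=0$, we have $\rho\geq1$, and either $\delta>0$ or $A$ is scalar and $\rho=n$. Thus $h\geq1$ would force $h=1$ and $b=0$, so that $r=0$.
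\end{proof}

In particular, the local monodromies generate $W$ and have product one.

\section{Non-Crystallographic Groups}\label{noncryst}

The irreducible non-crystallographic groups are $H_3$, $H_4$ and $I_2(m)$ for $m=5$ or $m\geq7$. We treat them in order of rank.

\subsection*{Dihedral Groups}
Let $W=I_2(m)$. Put $q_*=1/m$ for odd $m$ and $q_*=2/m$ for even $m$, so that $q_*\leq\frac14$. Every line $U$ has $q(U)\leq q_*$, with equality for a mirror that meets $O$. Let $p$ be the number of marked points whose monodromy is the reflection in such a mirror.

We put $q_0=0$ if $w$ is not a reflection, and define $y=e-c/2+q_0$. Proposition~\ref{sums} becomes
\begin{equation}\label{dihedralsums}
\sum c=2r+4,\qquad\sum y=pq_*-(r-1),\qquad\sum t=r+1.
\end{equation}
A marked point with $c=2$ will be called a \emph{rotation}. It has $\rho=0$, $y=\delta\geq0$ and $t=k+1$. A plain reflection has $y=t=0$.

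\begin{lemma}\label{dihedrallocal}
At a marked point that is neither a rotation nor a plain reflection, either $t=1$ and $y\geq1-2q_*$, or $y\geq1-q_*+q_0$.
\end{lemma}

\begin{proof}
Suppose first that $w=1$, so that $y=\delta+\rho-1$. If $a_1\geq2$, then $\rho=2$ and $y\geq1$. If $a_1=1$, then $\rho=1$, $t=k$ and $y\geq k(1-2q_*)$. This is at least $1$ when $k\geq2$.

Now let $w$ be a reflection, so that $y=\delta+\rho-\frac12+q_0$. Suppose that the exponent on the root line is at least $\frac32$. Any $u\in O$ that lies on neither eigenline is then a zero, so $\rho=1$. As the two exponents differ by at least $\frac12$, we have $\delta\geq\frac12-q_*$, and the second alternative holds. Otherwise, the exponent on the root line is $\frac12$ and that on the mirror is at least $2$. Then $\delta\geq\frac32(1-2q_0)$, and $\rho=1$ if $q_0>0$. Hence $y\geq1$.
\end{proof}

\begin{prop}\label{dihedral}
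A balanced datum for $I_2(m)$ of dimension greater than two has $m\in\{5,8,10\}$. If $r\geq2$, it is one of the first four data in Table~\ref{five}.
\end{prop}

\begin{proof}
For even $m$, each class of reflections generates a subgroup of index two, and at least two local monodromies lie outside that subgroup. We use this to bound $p$.

Assume first that there is no rotation. Since $\sum t\geq2$, Lemma~\ref{dihedrallocal} provides either two points with $y\geq1-2q_*\geq\frac12$ or one with $y\geq1-q_*+q_0$. In particular, $\sum y>0$, and so $p>0$. If $m$ is odd, all mirrors then meet $O$, and the proof of the lemma shows that $\sum y\geq1$. As $p\leq2r+4$, equation \eqref{dihedralsums} gives $rm\leq2r+4$, whence $r=1$ and $m=5$. If $m$ is even, then $\sum y\geq1-q_*$ and $p\leq2r+2$. This gives $rm\leq4r+6$, whence $r=1$ and $m\leq10$.

Assume now that there is a rotation. Then $p\leq2r+2$ for odd $m$, and $p\leq2r+1$ for even $m$. If $r=1$, then some point has $\rho>0$, and Lemma~\ref{dihedrallocal} applies to it. Thus $pq_*\geq1-2q_*$, which forces $m\in\{5,8,10\}$.

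If $r\geq2$, the inequality $pq_*\geq r-1$ leaves only $r=2$ and
\[(m,p)=(5,6),\ (8,4),\ (8,5),\ (10,5),\qquad\text{with}\qquad\sum y=\tfrac15,\ 0,\ \tfrac14,\ 0.\]
For $m=5$, we have used that the number of reflections is even. In each case $\sum y<\frac12$, so every marked point is a rotation or a plain reflection.

Since $\sum c=8$, two rotations can occur only for $(m,p)=(8,4)$. Both would have $\delta=0$ and hence monodromy $-1$. But in $I_2(8)$, the element $-1$ lies in the subgroup generated by either class of reflections, so the monodromies would not generate $W$.

There are therefore six plain reflections and one rotation. At the rotation $t=3$, so $k=2$ and $\tr A=3$. If $\delta=0$, both exponents are $\frac32$. If $\delta$ is $\frac15$ or $\frac14$, then $w\neq-1$, because otherwise $a_2-a_1\geq1$ and $\delta\geq\frac12$. The eigenlines of $w$ are then not real, so $\delta=a_2-a_1$. This gives the exponents in the table.
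\end{proof}

\subsection*{The Group $H_3$}
Here Lemma~\ref{design} says that $q\leq\frac16$ and $d\geq\frac12$ for lines, and that $q\leq\frac49$ and $d\geq\frac23$ for planes. Of the $15$ reflections, five fix $v$ if $O$ is the vertex set of an icosahedron, and at most three do otherwise. So $q_0=\frac13$ in the first case and $q_0\leq\frac15$ in the second.

Put $y=e-c/2$. Proposition~\ref{sums} becomes
\begin{equation}\label{H3sums}
\sum c=2r+6,\qquad\sum y=3-r,\qquad\sum t=r+3.
\end{equation}
A plain reflection has $y=(1-3q_0)/2$. A point with $c=3$ has $y=\frac12+\delta$ and $t=k+2$.

\begin{lemma}\label{H3local}
A marked point with $c\leq2$ satisfies $y>1$ or $y\geq t/4$.
\end{lemma}

\begin{proof}
Assume that $y\leq1$.

For $c=0$, we have $y=\delta+\rho-1$. If $a_1\geq2$, then $\rho=3$, which is too large. So $a_1=1$ and $\delta\geq k/3>0$. Hence $\rho=1$ and $t=k\leq3y$.

For $c=1$, we have $y=\delta+\rho-\frac12$. If $a_1\geq1$, every $u$ off the mirror is a zero. As $O$ is not contained in the union of two planes, this gives $\rho=2$, which is too large. So $a_1=\frac12$. The interval $(\frac12,1)$ contributes at least $\frac12$ to \eqref{integral}, and the rest contributes at least $k/3$. Hence $y\geq\rho+k/3\geq t/3$.

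For $c=2$, we have $y=\delta+\rho$ with $\delta>0$, so $\rho=0$ and $t=k+1$. Let $\ell$ be the order of the rotation $w$. Some $u\in O$ is neither on its axis nor orthogonal to it. This $u$ is not a zero, so $a_1=1/\ell$, and Lemma~\ref{design} gives $\delta\geq\frac13(2+k-3/\ell)$. This is at least $(k+1)/4$ unless $\ell=2$ and $k=0$. In that case the exponents are $\frac12,\frac12,1$, and \eqref{integral} gives $\delta\geq\frac14$.
\end{proof}

\begin{prop}\label{H3}
A balanced datum for $H_3$ with $r\geq2$ is the last datum in Table~\ref{five}.
\end{prop}

\begin{proof}
All values of $y$ are non-negative and their sum is at most $1$, whereas $\sum t\geq5$. By Lemma~\ref{H3local}, there is a point $P$ with $c=3$ and $t>4y$. At $P$ we thus have $k\geq1$ and $\delta\leq\frac12$. Moreover, $r=2$, so $\sum y=1$ and $\sum t=5$.

Suppose that $\delta=0$ at $P$. Then $A$ is scalar, so $k=3$ and $t=5$. The other points must be seven plain reflections, and $\sum y=1$ reads $7(1-3q_0)=1$. This is impossible, since $15q_0$ is an integer.

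Hence $\delta>0$. The other points then have $\sum y<\frac12$ and $\sum c=7$, and none of them has $c=3$. If $q_0\leq\frac15$, each of them has $y\geq c/8$ by Lemma~\ref{H3local} and \eqref{plain}, a contradiction. So $O$ is an icosahedron.

We claim that $\delta\geq\frac12$ at $P$. If $w=-1$, distinct exponents differ by at least $1$, so the claim holds. Equality requires the exponents to be $\frac12,\frac12,\frac32$, up to adding a common integer.

If $w\neq-1$, then $-w$ is a rotation of order $3$ or $5$. Modulo $1$, the exponent on its axis is $\frac12$, and the exponents on the two non-real eigenlines are $\pm\varepsilon$ with $\varepsilon\in\{\frac1{10},\frac16,\frac3{10}\}$. A non-real eigenline has $d=1$, and its sum with the axis has $d\geq\frac32$. The plane orthogonal to the axis contains no vertex of the icosahedron, so it has $d=2$. Put $\eta=\min(2\varepsilon,1-2\varepsilon)$. According as the axis carries the smallest, the middle or the largest exponent, \eqref{integral} bounds $\delta$ from below by
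\[2(\tfrac12-\varepsilon)+\eta,\qquad\tfrac52(\tfrac12-\varepsilon),\qquad\text{or}\qquad\tfrac32\eta+\tfrac12(\tfrac12-\varepsilon).\]
All three are at least $\frac12$, which proves the claim. Equality requires the exponents to be $\frac3{10},\frac12,\frac7{10}$ or $\frac9{10},\frac{11}{10},\frac32$, again up to a common integer.

It follows that $y=1$ at $P$ and that $y=t=0$ elsewhere. So there are seven plain reflections, and $P$ has $k=3$ and $\tr A=\frac92$. Among the equality cases, only $\frac{13}{10},\frac32,\frac{17}{10}$ has this sum.
\end{proof}

\subsection*{The Group $H_4$}
For this group, the sum of the numbers $e$ already gives a contradiction.

\begin{prop}\label{H4}
There is no balanced datum for $H_4$ with $r\geq2$.
\end{prop}

\begin{proof}
We claim that $e\geq3c/4$, that is,
\[\delta+\rho\geq1-c/4,\]
with strict inequality for odd $c$. This is clear if $c=4$ or $\rho\geq1$, so assume that $1\leq c\leq3$ and $\rho=0$. By Lemma~\ref{design}, some $u\in O$ lies neither in $V^w$ nor in its orthogonal complement. As $u$ is not a zero, $a_1\leq\frac12$. Thus, for $\frac12<s<1$, the space $U_s$ is a proper subspace containing $V^w$.

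For $c=3$, Lemma~\ref{design} now gives $\delta\geq\frac3{10}$, and for $c=2$ it gives $\delta\geq\frac12$. For $c=1$, at most $15$ of the $60$ reflections fix $v$, so $\delta\geq\frac12(3-4q_0)\geq1$. This proves the claim.

Some local monodromy has determinant $-1$, and hence odd $c$. Proposition~\ref{sums} therefore yields $9>\frac34(2r+8)$, so $r<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonarith}]
The groups $I_2(5)$, $I_2(10)$, $H_3$ and $H_4$ have trace field $\Q(\sqrt5)$, and $I_2(8)$ has trace field $\Q(\sqrt2)$. So the first part follows from Proposition~\ref{dihedral}. The second combines Propositions~\ref{dihedral}, \ref{H3} and~\ref{H4}. The strata are read off from the orders $\ell(u)a(u)-1$.
\end{proof}

\section{Pencils and Exceptional Weyl Groups}\label{pencils}

Let $W$ be $F_4$, $E_6$, $E_7$ or $E_8$, and consider a balanced datum of pencil type. In this section, $w$, $A$, $k$ and $\delta$ refer to the one point that is not a plain reflection, and $f=\dim V^w$.

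Every $u\in O$ is a zero at this point, so $\rho=f$. By Proposition~\ref{sums}, there are $2r+n+f$ plain reflections, and
\begin{equation}\label{pencilsum}
\delta+\sum_{\text{plain}}\tfrac12(n-1-nq_0)=2n-2,\qquad k=n+r-2.
\end{equation}
As $a_1>1$, we have $k\geq n$. Hence $r\geq2$, and $A=A_0+1$ if $r=2$. In that case $A$ and $A_0$ have the same defect, so the average $\theta_0$ attached to $A_0$ is
\begin{equation}\label{theta0}
\theta_0=\frac1n\Bigl(\frac{n+f}2-\delta\Bigr).
\end{equation}

On the other hand, $\theta_0$ depends only on $w$ and $O$, and it can be estimated directly.

\begin{lemma}\label{upper}
If the largest order $o$ of an eigenvalue of $w$ is at least $3$, then
\[\theta_0\leq\frac1o+\Bigl(\frac12-\frac1o\Bigr)\frac{n-2}{2n}+\frac{q(V^w)}2.\]
\end{lemma}

\begin{proof}
The characteristic polynomial of $w$ is rational, so the least exponent of $A_0$ is $1/o$. The real vectors orthogonal to its eigenspace lie in a subspace of codimension two. By Lemma~\ref{design}, they make up a proportion of at most $(n-2)/2n$ of $O$. Finally, a real vector with a component of exponent $a<1$ also has one of exponent $1-a$. So $a(u)\leq\frac12$ unless $u\in V^w$, in which case $a(u)=1$.
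\end{proof}

We write $\Phi_j$ for the $j$th cyclotomic polynomial. The conjugacy classes without eigenvalue $1$ in $E_6$ and $F_4$ are taken from Carter's tables \cite{Car}.

\begin{prop}\label{E}
The groups $E_6$, $E_7$ and $E_8$ have no balanced datum of pencil type.
\end{prop}

\begin{proof}
For $E_8$, at most $63$ of the $120$ reflections fix $v$. Each plain reflection thus contributes at least $\frac75$ to \eqref{pencilsum}. There are at least $12$ of them, and $12\cdot\frac75>14$.

For $E_7$, either $\Stab(v)$ has type $E_6$, or at most $30$ of the $63$ reflections fix $v$. The latter is impossible, since the plain reflections would contribute at least $11\cdot\frac43>12$. In the former case, each contributes $1$, so $\delta=5-2r-f$. If $f=1$, then $A$ is not scalar and $\delta>0$. Hence $r=2$, $f=0$ and $\delta=1$, and \eqref{theta0} requires $\theta_0=\frac5{14}$.

If $w=-1$, then $\theta_0=\frac12$. If $o\geq4$, Lemma~\ref{upper} gives $\theta_0\leq\frac{19}{56}<\frac5{14}$. If $o=3$, then all eigenvalues of $g=-w\in W$ other than $1$ are primitive sixth roots of unity. The element $g$ lies in the parabolic subgroup fixing $V^g$. On the span of the roots of that subgroup, $1-g$ has determinant $1$ and maps the weight lattice into the root lattice. This root lattice would be even and unimodular of positive rank less than $8$, which is impossible.

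For $E_6$, either $\Stab(v)$ has type $D_5$, or at most $15$ of the $36$ reflections fix $v$. The latter is again impossible, as $10\cdot\frac54>10$. Up to scale, $O$ therefore consists of the $27$ weights of a minuscule representation, and
\[\delta=5-\tfrac53r-\tfrac56f.\]
If $\delta=0$, then $w=\pm1$ and $f\leq2$, but $-1\notin W$. So $r=2$, and by \eqref{theta0} either $f=1$ and $\theta_0=\frac49$, or $f=0$ and $\theta_0=\frac29$.

Let $f=1$. An involution in $W$ is a product of reflections in mutually orthogonal roots, and $E_6$ has at most four such roots. Thus $o\geq3$, and Lemmas~\ref{upper} and~\ref{design} give $\theta_0\leq\frac13+\frac1{18}+\frac1{42}<\frac49$.

Let $f=0$. There are five classes, with characteristic polynomials
\[\Phi_3^3,\qquad\Phi_9,\qquad\Phi_{12}\Phi_3,\qquad\Phi_6^2\Phi_3,\qquad\Phi_6\Phi_3\Phi_2^2.\]
The first two have $\theta_0=\frac13$ and $\theta_0=\frac19$. For the next two, $a(u)\leq\frac16$ outside a plane, on which $a(u)=\frac13$. This plane has $q\leq\frac19$, so $\theta_0\leq\frac5{27}$. The last class is that of a Coxeter element of $A_5+A_1$. With respect to this subsystem, the weights are the twelve vectors $\epsilon_i\pm\beta$ and the fifteen vectors $-\epsilon_i-\epsilon_j$, where $w$ permutes $\epsilon_1,\dots,\epsilon_6$ cyclically and negates $\beta$. The three weights with $j=i+3$ have $a(u)=\frac13$, and all others have $a(u)=\frac16$. So $\theta_0=\frac5{27}$. The value $\frac29$ never occurs.
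\end{proof}

\begin{prop}\label{F4}
In a balanced datum of pencil type for $F_4$, the vector $v$ is proportional to a root, there are four plain reflections from each class, and $A$ is the scalar $\frac32$.
\end{prop}

\begin{proof}
If $v$ is not proportional to a root, then at most $3$ of the $12$ reflections in each class fix it. Each plain reflection then contributes at least $1$ to \eqref{pencilsum}, and $8>6$. By symmetry, we may thus assume that $v$ is a short root. Reflections in long roots contribute $\frac12$, and reflections in short roots contribute $1$. If $j$ is the number of the latter, \eqref{pencilsum} becomes
\[j+f+2\delta=8-2r.\]

The quotient of $W$ by the subgroup generated by the long reflections is $S_3$, and $-1$ has trivial image in it. The images of the local monodromies generate $S_3$ and have product one. It follows that $j\geq2$, that $w$ maps to a $3$-cycle if $j=2$, and that $j\geq4$ if $w$ has trivial image.

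If $\delta=0$, then $w=\pm1$. So $j=4$, $f=0$ and $r=2$, as asserted. If $\delta>0$, then $r=2$, and \eqref{theta0} leaves
\[(j,f,\theta_0)=(2,1,\tfrac12),\qquad(3,0,\tfrac38),\qquad(2,0,\tfrac14).\]
In the first case $o\geq3$, and Lemma~\ref{upper} gives $\theta_0\leq\frac38+\frac1{20}<\frac12$. In the other two, $w\neq-1$, so its characteristic polynomial is one of
\[\Phi_3^2,\quad\Phi_4^2,\quad\Phi_6^2,\quad\Phi_8,\quad\Phi_{12},\quad\Phi_2^2\Phi_4,\quad\Phi_2^2\Phi_6.\]
The first of these has $\theta_0=\frac13$, and the others have $\theta_0\leq\frac5{16}$ by Lemma~\ref{upper}. This excludes the second case.

In the third case, the order of $w$ is divisible by $3$. The polynomials $\Phi_3^2$, $\Phi_6^2$ and $\Phi_{12}$ give $\theta_0=\frac13$, $\frac16$ and $\frac1{12}$, so only $\Phi_2^2\Phi_6$ remains. Then $-w$ is a Coxeter element of a parabolic subgroup of type $A_2$. Its roots are short, because $w$ has non-trivial image in $S_3$. No short root is orthogonal to such a subsystem, so $\theta_0=\frac16$, a contradiction.
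\end{proof}

\begin{proof}[Proof of Theorem~\ref{exceptional}]
For any $W$, the equation for $\sum t$ in Proposition~\ref{sums} shows that a balanced datum of pencil type has $r\geq2$. The theorem now follows from Propositions~\ref{H3}, \ref{H4}, \ref{E} and~\ref{F4}.
\end{proof}

\begin{thebibliography}{EMMW20}

\bibitem[Api]{Api}
P.~Apisa, \emph{Hurwitz--Hecke invariant subvarieties}, preprint.

\bibitem[AJ26]{AJ}
P.~Apisa and L.~Jia, \emph{Contractive orbit closures and the classification of totally geodesic subvarieties of Teichm\"uller space}, arXiv:2612.29359.

\bibitem[Car72]{Car}
R.~W.~Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem[DGS77]{DGS}
P.~Delsarte, J.-M.~Goethals and J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem[EMMW20]{EMMW}
A.~Eskin, C.~T.~McMullen, R.~E.~Mukamel and A.~Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. \textbf{33} (2020), 1039--1086.

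\bibitem[EMM15]{EMM}
A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

\bibitem[Fil16]{Fil}
S.~Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. \textbf{183} (2016), 681--713.

\bibitem[Lam26]{Lam}
Y.~H.~J.~Lam, \emph{Invariant subvarieties, reflection groups, and non-abelian Hodge theory}, arXiv:2612.23333.

\bibitem[MMW17]{MMW}
C.~T.~McMullen, R.~E.~Mukamel and A.~Wright, \emph{Cubic curves and totally geodesic subvarieties of moduli space}, Ann. of Math. \textbf{185} (2017), 957--990.

\bibitem[Wri14]{Wri}
A.~Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. \textbf{18} (2014), 1323--1341.

\end{thebibliography}

\end{document}
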